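# Testing for nonlinearity when the measurement function is arbitrary

Claude

*Autonomous unpublished manuscript*

*Abstract:*

This paper treats the null hypothesis that a time series is a stationary Gaussian process seen through an instantaneous measurement function. Nothing is assumed about the spectrum, and the function may be noninvertible, discontinuous and noisy. A test based on two independent records is constructed which keeps its level at every record length. It detects every finite-dimensional aperiodic ergodic system observed through a typical scalar observable, and it continues to do so under sufficiently weak noise. The scope of such tests is then delimited. With one record, any valid test has low average power against continuous-time systems. Certain chaotic systems with exceptional observables cannot be detected from any number of records. For a known one-dimensional map, the smallest size compatible with full power is of order $1/N$.

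## 1 Introduction

Before an irregular signal is ascribed to nonlinear dynamics, one should exclude that the nonlinearity lies in the measurement alone. The usual tool is the method of surrogate data [1], with its refinements [2,3,4]. Its null hypothesis is a Gaussian linear process observed through a *monotone* function. Many observables, such as intensities and phases, are not monotone in the underlying variable. Schreiber's review [5, Sec. 5.3] gives the sunspot numbers as an example and notes that the surrogate framework offers no test for noninvertible measurement functions.

The closest subsequent work is by Kugiumtzis, who showed that standard surrogates can reject falsely in this situation [6] and proposed corrected schemes [7,8]. These reproduce the distribution and autocorrelation of the data with a monotone transform of a fitted Gaussian process. Their support is numerical, and they do not bound the size for arbitrary measurement functions. The exact validity of phase randomisation holds for circular Gaussian processes [9]. Another route is time reversibility [10,11], which every static transform preserves. Its calibration, as in the recent work of Betken, Micali and Ruiz Marín [12], is asymptotic and requires mixing conditions. For finite alphabets, Ryabko [13] relates testability to the ergodic components of weak limits of the null hypothesis, but these limits still have to be understood in each case. I know of no test with a proven level for the unrestricted hypothesis that is also proven to detect deterministic chaos.

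Such a test is given here. The idea is that a deterministic signal can serve as a clock, because its present state tells how long it will be until the next visit to some rare region. A static function of a Gaussian process cannot keep time in this way. If the clock is read from a typical delay vector, the reading must be nearly determined by a *single* hidden Gaussian value. But two values of a stationary Gaussian process reveal little about the time that separates them.

Several tools are borrowed. They are the prevalence argument of Sauer, Yorke and Casdagli [14] for delay embeddings [15], Ruzsa's covering argument [16], the box inequality familiar from the work of Gowers [17], and Nelson's hypercontractive inequality [18]. The clock is the height in a Kakutani–Rokhlin tower. What is new is their combination into a bound that is uniform over all spectra and all measurement functions.

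Section 2 fixes the null hypothesis and proves two facts about Gaussian processes. Section 3 constructs the test and proves the main result, Theorem 2. Section 4 shows why its principal conditions cannot be dropped. The results are mathematical throughout, and the constants are far too large for routine use.

## 2 Theoretical foundation

### 2.1 The null hypothesis

The null hypothesis $H_0$ states that the observations are
$$Y_t=s(X_t,\zeta_t).\tag{1}$$
Here $X$ is any stationary Gaussian process, standardised to mean zero and variance one, with autocorrelations $\rho_k$. The $\zeta_t$ are independent standard normal variables, independent of $X$, and $s:\mathbb R^2\to\mathbb R$ is any Borel function. The second argument accommodates any memoryless measurement noise. Let us write $\xi_t=(X_t,\zeta_t)$.

A test has *level* $\alpha$ if its rejection probability is at most $\alpha$ for every process (1). The weak topology on stationary laws is that of convergence of finite-dimensional distributions.

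### 2.2 Gaussian pairs at different lags

The law of $(X_0,X_k)$ depends on the lag only through $\rho_k$. Laws with different correlations may be almost mutually singular. Stationarity, however, forces most of them to be comparable.

**Lemma 1.** *Let $K\ge1$ and $0<\eta\le1$. There are a set $G\subset\{1,\dots,K\}$, omitting fewer than $\eta K$ lags, and a measure $\nu$ on $\mathbb R^2$ of mass at most $52/\eta$, such that the law of $(X_0,X_k)$ is bounded above by $\nu$ for every $k\in G$.*

*Proof.* Put $d_k=\sqrt{1-\rho_k^2}$. This is the operator norm distance between the orthogonal projections onto the lines spanned by $X_t$ and $X_{t+k}$ in $L^2$. Hence
$$|d_j-d_k|\le d_{j-k}\le d_j+d_k .\tag{2}$$
Let $u$ be the $\lceil\eta K\rceil$-th smallest of $d_1,\dots,d_K$. Set
$$G=\{1\le k\le K:d_k\ge u\},\qquad S=\{1\le k\le K:d_k\le u\}.$$
Then $G$ omits fewer than $\eta K$ lags, and $|S|\ge\eta K$.

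Choose a maximal subset $J\subset G$ whose values $d_j$ differ pairwise by more than $2u$. The translates $j+S$, $j\in J$, are disjoint. Indeed, $j+k=j'+k'$ with $k,k'\in S$ gives $|d_j-d_{j'}|\le d_{k'-k}\le2u$ by (2). The translates lie in $\{1,\dots,2K\}$, so $|J|\le2/\eta$.

By maximality, every $k\in G$ has some $j\in J$ with $|d_k-d_j|\le2u$. Both values are at least $u$, so $d_j/3\le d_k\le3d_j$.

Suppose $d_j>0$, and choose $e=\pm1$ with $e\rho_k\ge0$. The variables $(X_0+eX_k)/\sqrt2$ and $(X_0-eX_k)/\sqrt2$ are independent. Their variances are $1+|\rho_k|\le2$ and $1-|\rho_k|\le9d_j^2$, and the product of the variances is $d_k^2\ge d_j^2/9$. Their joint density is therefore at most $\sqrt{162}<13$ times the centred Gaussian density with variances $2$ and $9d_j^2$. Allowing for both signs, a measure of mass $26$ dominates the laws for all $k$ attached to $j$.

If $d_j=0$, then $X_k=\pm X_0$ and mass $2$ suffices. Summing over $J$ gives $\nu$. ∎

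### 2.3 Clocks and cubes

Fix a resolution $m$ and a word length $r$, both positive integers, and form the quantised delay vectors
$$V_t=\big(\lfloor mY_t\rfloor,\dots,\lfloor mY_{t+r-1}\rfloor\big)\in\mathbb Z^r .$$
A *clock* consists of $m$, $r$, a finite set of words $W\subset\mathbb Z^r$, and a function $c:W\to\mathbb Z$.

A *cube* in $W$ is a family of words $w^v=(w^v_0,\dots,w^v_{r-1})\in W$, indexed by $v=(v_0,\dots,v_{r-1})\in\{0,1\}^r$, in which the letter $w^v_t$ does not depend on $v_t$. Repeated words are allowed. The clock is *rigid* if every cube has two vertices $v\ne v'$ with
$$|c(w^v)-c(w^{v'})|<r.\tag{3}$$
Rigidity can be decided by a finite search.

The reading $c(V_0)$ depends on $r$ observations. The next lemma shows that under $H_0$, one of the hidden variables $\xi_t$ usually confines it to a short list. For $0<\delta\le1$ and $0\le t<r$, define
$$L_t(\xi)=\big\{i:\ P\big(V_0\in W,\ c(V_0)=i\mid\xi_t=\xi\big)>\delta\big\}.$$
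Each list has at most $1/\delta$ elements.

**Lemma 2.** *Assume $H_0$ and let the clock be rigid. The event*
$$B=\{V_0\in W,\ \ c(V_0)\notin L_t(\xi_t)\text{ for all }0\le t<r\}$$
*satisfies*
$$P(B)\le3\,\delta^{1/((2r-1)2^r)}.\tag{4}$$

*Proof.* Represent $\xi_0,\dots,\xi_{r-1}$ as linear functions of a standard Gaussian vector $g\in\mathbb R^{2r}$. Let $\Pi_t$ be the orthogonal projection for which $\Pi_tg$ and $\xi_t$ determine each other, and put $Q_t=I-\Pi_t$. Regard $B$ and $B_i=B\cap\{c(V_0)=i\}$ as sets of values of $g$. By the definition of the lists,
$$P(B_i\mid\xi_t)\le\delta\qquad\text{for all }i,t.\tag{5}$$

We first construct a random cube. Take independent standard Gaussian vectors $g_t^0,g_t^1$ for $0\le t<r$. Take a further independent centred Gaussian vector $g_*$ with covariance $I-r^{-1}\sum_tQ_t$, which is positive semidefinite. Set
$$g^v=g_*+r^{-1/2}\sum_{t=0}^{r-1}Q_t\,g_t^{v_t},\qquad v\in\{0,1\}^r.\tag{6}$$
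Every $g^v$ is standard Gaussian, and $\Pi_tg^v$ does not depend on $v_t$. So if all the $g^v$ lie in $B$, their words form a cube in $W$.

If one independent argument of a nonnegative function is duplicated, the expected product of the two copies is at least the square of the original expectation. This is Jensen's inequality. Applying it in the $r$ directions in turn gives
$$P(g^v\in B\text{ for all }v)\ge P(B)^{2^r}.\tag{7}$$
On this event, some pair of vertices satisfies (3). It remains to bound the probability of that for a fixed pair $v\ne v'$.

Let $\mathcal F$ be generated by the variables in (6) that are shared by $v$ and $v'$. Given $\mathcal F$, the vectors $g^v$ and $g^{v'}$ are independent and identically distributed. With $q_i=P(g^v\in B_i\mid\mathcal F)$, the probability that both lie in $B$ and satisfy (3) is
$$E\sum_{|i-i'|<r}q_iq_{i'}\le(2r-1)\,E\sum_iq_i^2.\tag{8}$$
Pick a direction $t$ in which $v$ and $v'$ differ, and let $v''$ differ from $v$ in this direction only. The variables shared by $v$ and $v''$ generate a $\sigma$-field containing $\mathcal F$. Jensen's inequality therefore gives
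$$E\sum_iq_i^2\le\sum_iP(g^v\in B_i,\ g^{v''}\in B_i).\tag{9}$$

The cross-covariance of $g^v$ and $g^{v''}$ is $\Pi_t+(1-1/r)Q_t$. Given their common $\Pi_t$ component, their $Q_t$ components are thus standard Gaussian vectors with correlation $\varrho=1-1/r$.

Nelson's inequality [18] implies that two standard Gaussian vectors with cross-covariance $\varrho I$, $0\le\varrho<1$, both lie in a Borel set of Gaussian measure $a$ with probability at most $a^{2/(1+\varrho)}$. Here $2/(1+\varrho)=1+1/(2r-1)$. Applying this conditionally on $\xi_t$ and using (5), we bound the right side of (9) by
$$E\sum_iP(B_i\mid\xi_t)^{1+1/(2r-1)}\le\delta^{1/(2r-1)}.$$
There are fewer than $4^r/2$ pairs of vertices. Hence (7)–(9) give
$$P(B)^{2^r}\le r4^r\,\delta^{1/(2r-1)}.$$
Since $r4^r\le3^{2r}\le3^{2^r}$, the claim follows. ∎

## 3 Testing against arbitrary measurement functions

### 3.1 How well a Gaussian process can keep time

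Let $A_k$ be the event that the clock runs correctly over $k$ steps,
$$A_k=\{V_0\in W,\ V_k\in W,\ c(V_k)=c(V_0)+k\}.$$
The *score* of the clock over the horizon $K$ is
$$H=\frac1K\sum_{k=1}^KP(A_k).\tag{10}$$

**Theorem 1.** *Under $H_0$, every rigid clock of word length $r$ satisfies*
$$H\le60\,r^3K^{-\gamma},\qquad\gamma=\frac1{r\,2^{r+3}}.\tag{11}$$

The bound does not depend on the spectrum, the measurement function, the resolution or the number of words.

*Proof.* Take $\delta=\eta=K^{-1/4}$. Outside $B$ and its shift by $k$ time steps, $A_k$ implies that for some $0\le t,t'<r$,
$$k\in L_{t'}(\xi_{k+t'})-L_t(\xi_t).\tag{12}$$
The right side is the set of differences of the two lists, and it has at most $\delta^{-2}$ elements.

Fix $t$ and $t'$. The two hidden variables in (12) are separated by the lag $k+t'-t$. This lag falls outside $\{1,\dots,K\}$ for at most $r-1$ values of $k$. It is among the lags omitted from $G$ in Lemma 1 for fewer than $\eta K$ values.

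For all other $k$, the law of $(\xi_t,\xi_{k+t'})$ is dominated by one and the same measure, namely the product of $\nu$ with the law of two independent noise variables. At any given point, (12) holds for at most $\delta^{-2}$ values of $k$. Summed over $k\le K$, the probabilities of (12) are therefore at most
$$r-1+\eta K+\frac{52}{\eta\delta^2}\le53\,rK^{3/4}.$$
Now sum over $t,t'$ and use (4). This gives
$$H\le2P(B)+53r^3K^{-1/4}\le6K^{-\gamma}+53r^3K^{-\gamma}.\qquad∎$$

### 3.2 How to make the test

Fix the level $\alpha\in(0,1)$. To each word length $r$, assign the least horizon $K$ for which the right side of (11) is at most $\alpha/4$. There are countably many rigid clocks, and we fix an enumeration of them once and for all.

For a record $Y_0,\dots,Y_{N-1}$, define the empirical score $\hat H$ by replacing $P(A_k)$ in (10) with its relative frequency over the starting times $0,\dots,N-K-r$. Put $\hat H=0$ if $N<K+r$.

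Given two independent records of length $N$, the test has two steps.

1. Among the first $N$ clocks, select the first one with $\hat H\ge1/2$ on the first record. If there is none, do not reject.
2. Reject $H_0$ if the selected clock has $\hat H\ge1/4$ on the second record.

To describe the alternatives, let $\Lambda\subset\mathbb R^d$ be compact, with upper box counting dimension $D$. Let $f:\Lambda\to\Lambda$ and $h:\Lambda\to\mathbb R$ be Lipschitz. The map $f$ need not be invertible. Fix an integer $r>2D$, and let $\mathcal P$ be the space of polynomials on $\mathbb R^d$ of degree less than $r2^r$. As in [14], a *typical observable* means $h_p=h+p$ for Lebesgue almost every $p\in\mathcal P$.

**Theorem 2.**

*(a) The test has level $\alpha$ under $H_0$ for every $N$.*

*(b) For every $\Lambda,f,h$ as above, the following holds for almost every $p\in\mathcal P$. Let $\mu$ be any non-atomic ergodic $f$-invariant probability measure. Then the law of*
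$$Y_t=h_p(f^tx),\qquad x\sim\mu,\tag{13}$$
*has a weak neighbourhood such that, whenever both records follow a stationary ergodic law in this neighbourhood, the test almost surely rejects for all sufficiently large $N$.*

The test knows nothing about the system, not even its dimension. No mixing or hyperbolicity is required. The neighbourhood contains (13) itself, and it contains (13) with added independent Gaussian measurement noise of any sufficiently small variance. It also covers weak dynamical noise whenever the perturbed ergodic laws converge to (13).

*Proof of (a).* Condition on the first record. The selected clock is then fixed, and Theorem 1 gives $E\hat H\le\alpha/4$ on the second record. Markov's inequality bounds the rejection probability by $\alpha$. ∎

### 3.3 Detecting determinism

For part (b) we need a standard transversality statement. It is essentially the argument of [14], and the short proof is included for completeness.

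Consider $q$ equations in the unknowns $x_1,\dots,x_n\in\Lambda$, each of the form
$$h_p(f^jx_a)=h_p(f^jx_b),\qquad0\le j<r.$$
Call a tuple *regular* if the corresponding $q$ functionals $p\mapsto p(f^jx_a)-p(f^jx_b)$ are linearly independent on $\mathcal P$.

**Lemma 3.** *If $q>nD$, then for almost every $p$ no regular tuple solves the equations.*

*Proof.* The equations have the form $e(\mathbf x)+M(\mathbf x)p=0$, where $e$ and $M$ are Lipschitz on $\Lambda^n$. Fix an integer $R$. Consider polynomials with $|p|\le R$, and tuples for which the $q$-th singular value of $M(\mathbf x)$ is at least $1/R$.

Choose $D'$ with $nD<D'<q$. For small $\epsilon$, this set of tuples is covered by at most $\epsilon^{-D'}$ balls of radius $\epsilon$ with centres in the set. A solution in the ball around $\mathbf x$ forces $|e(\mathbf x)+M(\mathbf x)p|=O(\epsilon)$. That confines $p$ to a volume $O(\epsilon^q)$, uniformly over the centres. The total volume $O(\epsilon^{q-D'})$ tends to zero. Finally, take the union over $R$. ∎

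We apply the lemma to two systems of equations. Let
$$\Phi(x)=\big(h_p(x),\dots,h_p(f^{r-1}x)\big)$$
be the delay map, with components $\Phi_0,\dots,\Phi_{r-1}$.

- The *pair system* is $\Phi(x)=\Phi(x')$. Here $n=2$ and $q=r$.
- The *cube system* has unknowns $x_v$, $v\in\{0,1\}^r$. It requires $\Phi_t(x_v)=\Phi_t(x_{v'})$ whenever $v$ and $v'$ differ only in direction $t$. Here $n=2^r$ and $q=r2^{r-1}$.

In both cases the condition $q>nD$ is exactly $r>2D$, the familiar embedding condition. From now on, fix $p$ outside the two exceptional null sets. These do not depend on $\mu$.

*Proof of Theorem 2(b).* Let $K$ be the horizon assigned to $r$, and put $\eta=1/(4(K+2r+2))$. Since $\mu$ has no atoms, there is a Borel set $E$ with $0<\mu(E)\le\eta$. The waiting time
$$\theta(x)=\min\{j\ge0:f^jx\in E\}$$
is finite almost everywhere, by ergodicity. It satisfies $\mu(\theta<j)\le j\eta$ and
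$$\theta(f^jx)=\theta(x)-j\qquad\text{for }0\le j\le\theta(x)<\infty.\tag{14}$$
By Lusin's theorem, there is a compact set $C\subset\{r\le\theta<\infty\}$ with $\mu(C)\ge1-(r+1)\eta$ on which $\theta$ is continuous. For every $k\le K$ we then have
$$\mu\{x\in C:\ f^kx\in C,\ \theta(f^kx)=\theta(x)-k\}\ge1-(2r+2+K)\eta=\tfrac34.\tag{15}$$

We next check regularity. Polynomials in $\mathcal P$ can take arbitrary values at any $r2^r$ distinct points.

Let $x,x'\in C$ with $\theta(x')<\theta(x)$. By (14), the point $f^jx'$, $j<r$, has a smaller waiting time than every $f^ix$ with $i\le j$ and every $f^ix'$ with $i<j$. It is therefore distinct from all of them. Each successive functional of the pair system thus involves a new point, and $(x,x')$ is regular.

Now let the $x_v\in C$ have waiting times that differ pairwise by at least $r$. By (14), all $r2^r$ points $f^tx_v$ are distinct. Each occurs in exactly one equation of the cube system, so this tuple is regular too.

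Both sets of tuples just considered are compact, because $\theta$ is continuous and integer valued on $C$. By Lemma 3, neither contains a solution of its system. Hence there is an $\epsilon>0$ with the following two properties.

(i) If $x,x'\in C$ and $\|\Phi(x)-\Phi(x')\|_\infty\le\epsilon$, then $\theta(x)=\theta(x')$.

(ii) If points $x_v\in C$ satisfy every equation of the cube system to within $\epsilon$, then $|\theta(x_v)-\theta(x_{v'})|<r$ for some $v\ne v'$.

Choose an integer $m\ge4/\epsilon$. Let $W$ consist of all $w\in\mathbb Z^r$ such that
$$\|w/m-\Phi(x)\|_\infty\le\epsilon/2\quad\text{for some }x\in C,$$
and set $c(w)=-\theta(x)$. The set $W$ is finite. The function $c$ is well defined by (i), and the clock is rigid by (ii).

Any delay vector at distance less than $\epsilon/4$ from $\Phi(x)$, $x\in C$, is quantised to a word of $W$ with reading $-\theta(x)$. Let $O_k$ be the set of sequences whose delay vectors at times $0$ and $k$ are at distance less than $\epsilon/4$ from $\Phi(x)$ and $\Phi(x')$, respectively, for some $x,x'\in C$ with $\theta(x')=\theta(x)-k$. Then $O_k$ is open and is contained in $A_k$.

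By (15), each $O_k$ with $k\le K$ has probability at least $3/4$ under (13). Probabilities of open sets are weakly lower semicontinuous. So our clock has $H>1/2$ throughout a weak neighbourhood of (13).

Take any stationary ergodic law in this neighbourhood. By the ergodic theorem, almost surely $\hat H\to H$ for every clock and on both records. For large $N$, step 1 therefore selects our clock or one of its finitely many predecessors in the enumeration. It eventually never selects a predecessor with $H<1/2$. On the second record, the selected clock consequently has $\hat H>1/4$ for all large $N$. ∎

Two variants follow from the same proof.

First, every clock with $r=1$ is rigid, since the two words of a cube coincide. For a directly observed Borel map of the real line with a non-atomic ergodic measure, property (i) holds with $\Phi(x)=x$. No perturbation of the observable is then needed.

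Second, if a model of the system is given beforehand, it supplies the clock and one record suffices. A prescribed countable family of models can also be handled with one record, by assigning level $\alpha2^{-j}$ to the $j$-th model.

## 4 What can be learned

The limitations below all come from the stationary Gaussian process
$$X_t=a\cos\omega t+b\sin\omega t,\tag{16}$$
where $a$ and $b$ are independent standard normal variables. In Sections 4.1 and 4.2, the data carry added Gaussian measurement noise $\sigma\zeta_t$. The test $\psi$ is an arbitrary measurable function into $[0,1]$ if $\sigma>0$, and it is assumed continuous if $\sigma=0$. In either case,
$$\Psi(y)=E\,\psi(y+\sigma\zeta)$$
is bounded and continuous.

### 4.1 One record is not enough

Let $z(u)$, $u\in\mathbb R$, be any stationary process with continuous paths, for example an observable of a chaotic flow. Let $\pi(\Delta)$ be the power of $\psi$ against the sampled record
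$$z(t\Delta)+\sigma\zeta_t,\qquad0\le t<N.$$

**Theorem 3.** *If a test based on one record has level $\alpha$ under $H_0$, then for every $N$ and every $T>0$,*
$$\frac1T\int_0^T\pi(\Delta)\,d\Delta\le\sqrt{2\pi e}\;\alpha<4.14\,\alpha.\tag{17}$$

*Proof.* Fix a path $z$ and use it to define the measurement function
$$s(x,\zeta)=z(Tx/\omega)+\sigma\zeta.$$
With $X$ as in (16), the level condition gives
$$E\,\Psi\big((z(TX_t/\omega))_{t<N}\big)\le\alpha.$$
Average this over $z$, taken independent of $a$ and $b$. By stationarity, we may subtract $Ta/\omega$ from all arguments of $z$.

As $\omega\to0$, we have $T(X_t-a)/\omega\to Tbt$. Dominated convergence therefore yields $E\,\pi(Tb)\le\alpha$, where $\pi$ is extended to negative $\Delta$ by the same formula. The density of $Tb$ is at least $1/(T\sqrt{2\pi e})$ on $[0,T]$, which proves (17). ∎

At the 5% level, the power averaged over sampling intervals is thus below 21%, however long the record is.

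The degeneracy of (16) is not essential. Stationary AR(2) processes with characteristic roots $\lambda e^{\pm i\omega}$, standardised to unit variance, converge in law to (16) as $\lambda\uparrow1$. So (17) holds even if the level is required only for AR(2) processes and continuous measurement functions.

It follows that for $\alpha<0.24$, no one-record test has both properties in Theorem 2. Suppose one did, and take a smooth mixing flow on a compact manifold. For each $\Delta>0$ and almost every $p$, the power would tend to one at noise level $\sigma=1/j$ for all large $j$. By Fubini's theorem and dominated convergence, some fixed $p$ and $j$ would then give power tending to one on a fraction of $(0,T)$ exceeding $4.14\alpha$. By Fatou's lemma, this contradicts (17).

The imitation in the proof runs at a random speed, which is drawn anew for each record. This is why a second record helps.

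### 4.2 Exceptional observables

The restriction to typical observables cannot be removed either. Consider the automorphism of the four-dimensional torus given by
$$u_{t+4}=u_{t+3}+u_{t+2}+u_{t+1}-u_t\pmod1,\tag{18}$$
with its uniform invariant measure. It belongs to a well-studied class of nonhyperbolic automorphisms; see for example [19].

The roots of the characteristic polynomial $z^4-z^3-z^2-z+1$ satisfy $z+1/z=(1\pm\sqrt{13})/2$. One root is real and greater than one. Another is $e^{i\omega}$, where $2\cos\omega=(1-\sqrt{13})/2$. This second root is not real, and the field it generates contains $\sqrt{13}$, so it has degree four. The polynomial is therefore irreducible, and none of its roots is a root of unity. Hence (18) is mixing and has positive entropy.

**Theorem 4.** *For any number of independent records, a test of level $\alpha$ under $H_0$ has power at most $\alpha$ against $Y_t=\cos2\pi u_t+\sigma\zeta_t$.*

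*Proof.* For this value of $\omega$, the process (16) obeys the recursion (18) over the reals. So $LX_t\bmod1$ is an exact orbit of (18), for every $L$.

For a nonzero integer vector $(k_0,\dots,k_3)$, irreducibility gives
$$\operatorname{Var}\Big(\sum_jk_jX_j\Big)=\Big|\sum_jk_je^{ij\omega}\Big|^2>0.$$
All nontrivial Fourier coefficients of the law of $(LX_0,\dots,LX_3)\bmod1$ therefore vanish as $L\to\infty$. The initial condition becomes uniform, and $\cos2\pi LX_t$ converges in law to $\cos2\pi u_t$. The same holds jointly for independent records. Since $\Psi$ is bounded and continuous, the level condition passes to the limit. ∎

A folded Gaussian sinusoid can thus imitate a smooth chaotic system arbitrarily well.

### 4.3 The strength of the evidence

The bound (11) decays only as a power of the horizon. This is inherent in the problem.

**Theorem 5.** *Let $N\ge2$.*

*(a) If a test based on one record has level $\alpha$ under $H_0$ and power $\pi$ against some stationary process, then $\alpha\ge\pi/(6N)$.*

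*(b) Let $f:\mathbb R\to\mathbb R$ be a Borel map. Under $H_0$, the probability that $Y_0,\dots,Y_{N-1}$ are distinct and form an orbit segment of $f$ is at most $208/(N-1)$.*

The event in (b) has probability one under any non-atomic ergodic measure of $f$. For a known one-dimensional map, the smallest size compatible with full power is therefore of order $1/N$.

*Proof.* (a) Let $Z$ be a two-sided version of the alternative. Use the measurement function $s(x)=Z_{\lfloor x/\omega\rfloor}$ with the process (16), and average over $Z$. On the event
$$\lfloor X_t/\omega\rfloor=\lfloor X_0/\omega\rfloor+t\qquad\text{for all }0\le t<N,$$
the record has exactly the law of the alternative. So $\alpha$ is at least $\pi$ times the probability of this event.

As $\omega\to0$, the fractional part of $a/\omega$ converges in law to a uniform variable $U$ independent of $b$, while $(X_t-a)/\omega\to bt$. The lower limit of the probability is therefore at least
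$$P\big(0<U+(b-1)t<1\text{ for }0\le t<N\big)=\int\big(1-(N-1)|\beta|\big)_+\,\varphi(1+\beta)\,d\beta,$$
where $\varphi$ is the standard normal density. For $|\beta|\le1$,
$$\varphi(1+\beta)+\varphi(1-\beta)=2\varphi(1)\,e^{-\beta^2/2}\cosh\beta\ge\tfrac32\varphi(1).$$
The integral is thus at least $3\varphi(1)/(4(N-1))$, which exceeds $1/(6N)$.

(b) For $1\le k<N$, let $E_k$ be the set of pairs $(y,f^ky)$ such that $y,fy,\dots,f^{N-1}y$ are distinct. The sets $E_k$ are disjoint. Lemma 1 with $K=N-1$ and $\eta=1/2$ gives
$$\sum_{k\in G}P\big((Y_0,Y_k)\in E_k\big)\le104.$$
The event in question is contained in each of these events, and $|G|\ge(N-1)/2$. ∎

### 4.4 Measurement functions with memory

It is essential that the measurement be instantaneous. If the null hypothesis allows $Y_t=s(X_t,X_{t+1})$, no test has power above its level against any stationary process.

To see this, take (16) with $\omega=2\pi/n$, $n\ge3$. The pair $(X_t,X_{t+1})$ determines the amplitude and the current phase. Use the amplitude as a random seed to generate a block $Z_0,\dots,Z_{n-1}$ of the desired process. Divide the circle into $n$ equal arcs, and output $Z_j$ when the phase lies in the $j$-th arc.

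The initial arc is uniform and independent of the amplitude. The record therefore has exactly the desired law unless the index wraps around, which happens with probability less than $N/n$. Letting $n\to\infty$ proves the claim for any fixed number of records.

## 5 Conclusion and future perspectives

The hypothesis of a statically transformed Gaussian process remains testable when all restrictions on the transformation and on the spectrum are removed. Two independent records suffice to separate it from typical finite-dimensional determinism, in any dimension and with a guaranteed level. In general one cannot do without the second record, the typicality of the observable, or the absence of memory in the measurement.

Three questions are left open. The exponent in (11) deteriorates exponentially with the word length, and Theorem 5 determines the optimal order only for one-dimensional maps. The admissible noise level in Theorem 2 is positive, but it depends on the system and on $\alpha$, and I have no result for strong noise. Finally, the search through clocks is finite but impractical. An efficient way to find and certify a rigid clock would be the first step towards an algorithm for field data.
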